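# Sharp Long-Time Error Bounds for PINN Soliton Solutions of Gross–Pitaevskii and Nonlinear Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Physics-informed neural networks (PINNs) reproduce solitons of the nonlinear Schrödinger equation (NLSE) and the Gross–Pitaevskii equation (GPE) in numerical tests. We prove that, for bright solitons, the loss itself controls the error over long times. For every $N$-soliton of the focusing NLSE with distinct eigenvalues, the $L^2$ error on $[0,T]$ is at most $C(1+T)$ times the accumulated initial, boundary and equation residuals. It is therefore at most $C(1+T)^{3/2}$ times the square root of the integrated squared loss. The constant is independent of the network, the spatial domain and $T$, and no smallness assumption is made. Both exponents are optimal. For the integrable GPE with interaction $e^{\zeta t}$, time is replaced by $(e^{2\zeta T}-1)/2\zeta$, which stays bounded when $\zeta<0$. We also show that Dirichlet penalties alone do not control the error, and that exponential growth is unavoidable for Peregrine solitons and Akhmediev breathers.

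**Keywords.** Solitons, Physics-informed neural networks, Error bounds, Lax pair, Darboux transformation

## 1. Introduction

Solitons arise when dispersion and nonlinearity balance. The NLSE describes them in optical fibres, and the GPE describes them in Bose–Einstein condensates. Because they survive for long times, a method for computing them should be judged by how its error grows with time.

PINNs [1] approximate a solution by minimizing the residuals of the equation and its data. Vinayagam et al. [2] applied them to a GPE soliton and to the bright, dark, Peregrine and Akhmediev solutions of the NLSE. Comparing trained networks with exact formulas, they reported maximum errors between $0.0033$ and $0.46$. Such comparisons do not show whether every network with a small loss is accurate, or how the required loss depends on the length of the simulation.

Rigorous bounds of error by loss exist for many equations [3–5]. They rest on finite-time stability estimates, typically of Gronwall type. The closest result for the NLSE is that of Alejo et al. [6], which covers general $H^1$ data and a range of subcritical powers on the line. It uses norms of the residual and of its spatial derivative. Its constant depends on a priori bounds for the network, including a Strichartz norm that grows with $T$ for a soliton. Those authors point to orbital stability as the missing tool, and the later work [7] on generalized KdV equations also leaves long-time control for future study.

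Linear error growth is known for conservative time integrators applied to one NLSE soliton [8], and for special Lax-pair schemes for other equations [9]. A trained network has none of their structure. Lax pairs have also been placed inside the loss function to improve training [10].

In this study we prove a bound with linear growth for arbitrary networks and multi-solitons, using the usual loss with Dirichlet and Neumann boundary terms. To our knowledge no such bound was known, even for one soliton.

The proof borrows several ideas. Removing solitons by Darboux transformations and measuring the remaining mass is the method of Mizumachi and Pelinovsky [11] and of Koch and Tataru [12], who proved $L^2$ stability for exact solutions on the line. Following spectral data under forcing goes back to soliton perturbation theory [13], and boundary values enter the Lax pair as in [14]. The new step is to estimate these quantities for an arbitrary function on a bounded domain. It relies on an exact cancellation between the boundary flux of mass and the boundary drift of the eigenvalues.

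Section 2 sets up the loss, and Section 3 states the main bounds. Section 4 develops the spectral estimates and Section 5 proves the bounds. Section 6 establishes optimality and treats the other wave families. Section 7 concludes.

## 2. Physics-Informed Neural Networks Framework

Let $\psi$ be a smooth solution of

$$i\psi_t+\tfrac12\psi_{xx}+\sigma|\psi|^2\psi=0,\qquad \sigma=\pm1. \tag{1}$$

The computational domain is $x\in I(t)=[x_-(t),x_+(t)]$, $0\le t\le T$, where $x_-<x_+$ are $C^1$. The usual box has $x_\pm=\pm D$. Moving ends will be needed for the GPE. We write $\|\cdot\|$ for the spatial $L^2$ norm.

The approximation $\psi_\theta$ may be any complex $C^2$ function on the closed domain, for example a tanh network. Its error and residual are

$$w=\psi_\theta-\psi,\qquad f=i\partial_t\psi_\theta+\tfrac12\partial_x^2\psi_\theta+\sigma|\psi_\theta|^2\psi_\theta .$$

The boundary mismatches are

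$$b_\pm=\big[(1+|\dot x_\pm|)|w|+|w_x|\big]_{x=x_\pm},\qquad b=b_++b_-,\qquad q=\sum_\pm |w(x_\pm)|\,b_\pm\le b^2 .$$

The loss and the accumulated residual are

$$\mathcal L=\|w(0)\|^2+\int_0^T\big(\|f\|^2+b^2\big)\,dt,$$

$$\mathcal E=\|w(0)\|+\int_0^T\big(\|f\|+b\big)\,dt+\Big(\int_0^Tq\,dt\Big)^{1/2}.$$

Both involve $\psi$ only through its initial and boundary data. By the Cauchy–Schwarz inequality,

$$\mathcal E\le\sqrt{3(1+T)\,\mathcal L}. \tag{2}$$

Up to weights, $\mathcal L$ is the integral form of the loss used for the bright soliton in [2]. That paper sets the boundary targets to zero. For $\psi=e^{it/2}\operatorname{sech}x$, this changes $b$ by at most $8e^{-D}$.

The quantity to be estimated is

$$M=\max_{0\le t\le T}\|w(t)\|_{L^2(I(t))}.$$

For comparison we record what the standard energy method gives on a box. Put $\psi_m=(\psi+\psi_\theta)/2$. Then

$$\operatorname{Im}\big[\bar w(|\psi_\theta|^2\psi_\theta-|\psi|^2\psi)\big]=2\operatorname{Re}(\bar w\psi_m)\operatorname{Im}(\bar w\psi_m).$$

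Hence $\frac{d}{dt}\|w\|^2\le2\|\psi_m\|_\infty^2\|w\|^2+2\|f\|\|w\|+q$, and

$$M\le\exp\Big(\int_0^T\|\psi_m\|_\infty^2\,dt\Big)\,\mathcal E. \tag{3}$$

For the unit bright soliton this factor is about $e^T$. It also depends on the amplitude of the network.

## 3. PINN Framework for NLSE and GPE

### 3.1 Nonlinear Schrödinger equation

Take $\sigma=1$. An $N$-soliton is specified by distinct eigenvalues $k_1,\dots,k_N$ with $\operatorname{Re}k_j>0$ and by nonzero norming constants $\gamma_j(0)$, as recalled in Section 4. The family includes single solitons, collisions, and bound states such as the solution with initial value $2\operatorname{sech}x$.

**Theorem 1.** *Let $\psi$ be an $N$-soliton. There is a constant $C$, depending only on the $k_j$ and $|\gamma_j(0)|$, such that for every $T>0$, every domain and every $\psi_\theta\in C^2$,*

$$M\le C(1+T)\,\mathcal E\le\sqrt3\,C\,(1+T)^{3/2}\sqrt{\mathcal L}. \tag{4}$$

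Tanh networks are dense in $C^2$ on a box [15]. The infimum of $\mathcal L$ over networks is therefore zero, and (4) shows that every minimizing sequence converges to the soliton.

### 3.2 Gross–Pitaevskii equation

For $\zeta\ne0$ consider, on $|x|\le D$,

$$i\Psi_t+\tfrac12\Psi_{xx}+e^{\zeta t}|\Psi|^2\Psi+\tfrac12\zeta^2x^2\Psi=0. \tag{5}$$

Rescaling space and amplitude by $\sqrt2$ turns (5) into the model $i\psi_t+\psi_{xx}+2e^{\zeta t}|\psi|^2\psi+\frac14\zeta^2x^2\psi=0$ of [16,17]. The matter-wave soliton quoted in [2] solves this model. Equation (5) of [2] is printed with an extra factor $\frac12$ on $\psi_{xx}$, which does not match that solution.

The solitons of (5) are obtained from $N$-solitons $\psi$ of (1) by the lens transformation [16]:

$$\Psi=\lambda^{1/2}e^{-i\zeta x^2/2}\,\psi(\lambda x,\tau),\qquad \lambda=e^{\zeta t},\qquad \tau(t)=\frac{e^{2\zeta t}-1}{2\zeta}. \tag{6}$$

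Let $W=\Psi_\theta-\Psi$, and let $f_{\rm GP}$ be the residual of $\Psi_\theta$ in (5). Set $\hat b_\pm=[(\lambda+2|\zeta|D)|W|+|W_x|]_{x=\pm D}$ and

$$\mathcal E_{\rm GP}=\|W(0)\|+\int_0^T\Big(\|f_{\rm GP}\|+\lambda^{1/2}\sum_\pm\hat b_\pm\Big)dt+\Big(\int_0^T\sum_\pm|W(\pm D)|\,\hat b_\pm\,dt\Big)^{1/2}.$$

**Theorem 2.** *With the constant of Theorem 1, every $\Psi_\theta\in C^2$ satisfies*

$$\max_{0\le t\le T}\|W(t)\|\le C\,\big(1+\tau(T)\big)\,\mathcal E_{\rm GP}. \tag{7}$$

*For $\zeta<0$, the prefactor is at most $C(1+1/(2|\zeta|))$ for all $T$.*

For $\zeta>0$, the energy method gives a factor exponential in $\tau(T)$, which is doubly exponential in $T$.

## 4. Exact Solitons and Their Spectral Data

### 4.1 Lax pair and Jost solutions

Let $\sigma_3=\operatorname{diag}(1,-1)$ and

$$P(u)=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad U=k\sigma_3+P(u),$$

$$V=ik^2\sigma_3+ikP(u)+P(iu_x/2)+\tfrac i2|u|^2\sigma_3 .$$

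If $u$ has residual $f$ in the focusing equation (1), direct calculation gives

$$U_t-V_x+[U,V]=P(-if). \tag{8}$$

Let $u\in L^1\cap L^2(\mathbb R)$ and $a=\operatorname{Re}k>0$. The Jost solutions of $\phi_x=U\phi$ are

$$\phi^-=e^{kx}m^-,\quad m^-(-\infty)=(1,0)^{\mathsf T};\qquad \phi^+=e^{-kx}m^+,\quad m^+(+\infty)=(0,1)^{\mathsf T}.$$

They are analytic in $k$. Write $\omega(\phi,\chi)=\phi_1\chi_2-\phi_2\chi_1$ and

$$A_u(k)=\omega(\phi^-,\phi^+)=\omega(m^-,m^+).$$

A zero $\kappa$ of $A_u$ is an eigenvalue. There $\phi^-=\gamma\phi^+$, and $\gamma$ is the norming constant.

We use the following classical facts [18]. An $N$-soliton is a Schwartz solution with

$$A_\psi(k)=\prod_{j=1}^N\frac{k-k_j}{k+\bar k_j},\qquad \|\psi\|^2=4\sum_j\operatorname{Re}k_j .$$

Its Jost solutions satisfy $\phi^\pm_t=(V\pm ik^2)\phi^\pm$, and $\gamma_j(t)=\gamma_j(0)e^{-2ik_j^2t}$.

Fix disjoint closed discs centred at the $k_j$ in the right half-plane, and call their union $\mathcal K$. From now on, $c,C>0$ depend only on the $k_j$ and $|\gamma_j(0)|$.

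**Lemma 1.** *Let $k,\tilde k\in\mathcal K$ and $u,\tilde u\in L^1\cap L^2$.*

*(a) We have $|m^\pm|\le1$ and $\|m_2^-\|,\|m_1^+\|\le(4a)^{-1/2}$.*

*(b) If $n_x=(U-k)n+g$ on an interval with left end $x_0\ge-\infty$, then*

$$\|n\|_\infty+\|n_2\|\le C\big(|n(x_0)|+\|g_1\|_{L^1}+\|g_2\|\big).$$

*The same holds for $U+k$, starting from the right end and exchanging the components.*

*(c) With tildes denoting quantities at $(\tilde u,\tilde k)$,*

$$\|m^\pm-\tilde m^\pm\|_\infty+\|m_2^--\tilde m_2^-\|+\|m_1^+-\tilde m_1^+\|+|A-\tilde A|\le C\big(\|u-\tilde u\|+|k-\tilde k|\big).$$

*In particular, $|\partial_km^\pm|\le C$.*

*Proof.* Since $P(u)$ is skew-Hermitian,

$$(|n|^2)_x=-4a|n_2|^2+2\operatorname{Re}(\bar n\cdot g).$$

With $g=0$ this gives (a). In general the right side is at most $-2a|n_2|^2+2|n||g_1|+|g_2|^2/(2a)$. Integrating and absorbing $\|n\|_\infty$ gives (b).

For (c), apply (b) to $n=m^--\tilde m^-$, for which

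$$g=P(u-\tilde u)\tilde m^--2(k-\tilde k)(0,\tilde m_2^-)^{\mathsf T}.$$

Part (a) bounds $\|g_1\|_{L^1}+\|g_2\|$ as required. The argument for $m^+$ is symmetric. ∎

None of these constants depends on the size of $u$. This is why no a priori bound on the network will be needed.

Call $u$ *spectrally close* if $\epsilon(u)=\max_{\mathcal K}|A_u-A_\psi|\le c_0$, for a small fixed $c_0$. By Rouché's theorem and Cauchy's estimates, $A_u$ then has exactly one zero $\kappa_j$ in each disc, and

$$|\kappa_j-k_j|+|A_u'(\kappa_j)-A_\psi'(k_j)|\le C\epsilon(u),\qquad |A_u'(\kappa_j)|\ge c. \tag{9}$$

**Lemma 2.** *Let $\kappa$ be an eigenvalue, $a=\operatorname{Re}\kappa$ and $x_*=\log|\gamma|/(2a)$. Then $|m^-(x_*)|\ge a|A_u'(\kappa)|/2$.*

*Proof.* Differentiating the spectral equation in $k$ and integrating gives $A_u'(\kappa)=\int\omega(\sigma_3\phi^-,\phi^+)\,dx$. Hence $|A_u'(\kappa)|\le\int h\,dx$, where $h=|\phi^-||\phi^+|=|m^-||m^+|$.

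We have $m^-=\gamma e^{-2\kappa x}m^+$ and $|m^\pm|\le1$, so $h\le e^{-2a|x-x_*|}$. Also $h=|\phi^-|^2/|\gamma|$ satisfies $|(\log h)_x|\le2a$. With $\mu_*=|m^-(x_*)|$, this gives $h\le\mu_*^2e^{2a|x-x_*|}$. The minimum of the two bounds has integral at most $2\mu_*/a$. ∎

### 4.2 Darboux transformation

The next lemma is classical. We include its proof to fix the normalizations.

**Lemma 3.** *Let $\kappa$ be a simple zero of $A_u$, with $a=\operatorname{Re}\kappa$, eigenfunction $\phi$ and norming constant $\gamma$. Put $\Pi=\phi\phi^*/|\phi|^2$ and $v=u+4a\Pi_{12}$. Then $v\in L^1\cap L^2$ and*

$$\|v\|^2=\|u\|^2-4a,\qquad A_v(k)=\frac{k+\bar\kappa}{k-\kappa}A_u(k).$$

*The other eigenvalues and their norming constants are unchanged. Moreover,*

$$u=v+4aH\big(m_v^--\gamma e^{-2\kappa x}m_v^+\big)\big|_{k=\kappa},\qquad H(\eta)=\frac{\eta_1\bar\eta_2}{|\eta|^2}. \tag{10}$$

*Proof.* The projector $\Pi$ tends to $\operatorname{diag}(1,0)$ at $-\infty$ and to $\operatorname{diag}(0,1)$ at $+\infty$. The functions $m_2^-$ and $m_1^+$ are convolutions of $L^1\cap L^2$ functions with decaying exponentials. Hence $\Pi_{12}\in L^1\cap L^2$.

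The spectral equation gives

$$(\Pi_{22}-\Pi_{11})_x=-8a|\Pi_{12}|^2-4\operatorname{Re}(\bar u\Pi_{12}).$$

Thus $|v|^2-|u|^2=-2a(\Pi_{22}-\Pi_{11})_x$, which proves the mass identity.

Let $G(k)=k+\bar\kappa-2a\Pi$. By the definition of $v$, the matrix $G_x+GU_u-U_vG$ is independent of $k$. It annihilates $\phi$ at $k=\kappa$, and it annihilates $(\bar\phi_2,-\bar\phi_1)^{\mathsf T}$ at $k=-\bar\kappa$. It is therefore zero.

Comparing limits gives $\phi_v^\pm=G\phi_u^\pm/(k-\kappa)$. Since $\det G=(k-\kappa)(k+\bar\kappa)$, the claims about $A_v$ and the norming constants follow.

At $k=\kappa$,

$$\phi_v^--\gamma\phi_v^+=2a(1-\Pi)\,\partial_k(\phi_u^--\gamma\phi_u^+).$$

This vector is orthogonal to $\phi$, and it is nonzero because $A_v(\kappa)\ne0$. Its projector is therefore $1-\Pi$, which gives (10). ∎

Removing all $N$ eigenvalues of $\psi$ leaves a function of zero mass. Since $|\Pi_{12}|\le1$ and $|\Pi_x|\le C(1+|u|)$ at each step, we obtain

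$$|\psi|+|\psi_x|\le C\quad\text{for all }x,t. \tag{11}$$

For spectrally close $u$, define the *excess mass*

$$F(u)=\|u\|^2-4\sum_j\operatorname{Re}\kappa_j .$$

It is the mass left after removing $\kappa_1,\dots,\kappa_N$. Hence $F\ge0$, and $F(\psi)=0$.

**Lemma 4.** *Fix $t\le T$. Let $u$ be spectrally close, with norming constants $\gamma_j(t)e^{g_j}$, and put*

$$d=\sum_j\big((1+T)|\kappa_j-k_j|+|g_j|\big).$$

*If $d\le c$, then $\|u-\psi(t)\|\le C\big(\sqrt{F(u)}+d\big)$.*

*Proof.* Remove the eigenvalues from $u$ and $\psi(t)$ in the same order. The final potentials have norms $\sqrt F$ and $0$. We now restore the eigenvalues one at a time using (10).

Consider the step that restores $\kappa_j$ to $v$ and $k_j$ to $\tilde v$, and put $\Delta=\|v-\tilde v\|+d$. Since $|\kappa_j+\bar\kappa_i|\ge|\kappa_j-\kappa_i|$, Lemma 3 and (9) give $|A_v(\kappa_j)|\ge c$. Likewise $|A_{\tilde v}(k_j)|\ge c$.

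Let $\tilde a=\operatorname{Re}k_j$ and $\tilde x=\log|\gamma_j(t)|/(2\tilde a)$, so that $|\tilde x|\le C(1+T)$. Put

$$\beta=\gamma_j(t)e^{g_j-2\kappa_jx},\qquad \tilde\beta=\gamma_j(t)e^{-2k_jx}.$$

For $y=x-\tilde x\ge0$ we have $|\tilde\beta|=e^{-2\tilde ay}$, and $\beta/\tilde\beta$ is the exponential of a number of size at most $Cd(1+y)$. For small $d$ it follows that $|\beta-\tilde\beta|\le Cd\,e^{-\tilde ay}$.

Set $\eta=m_v^--\beta m_v^+$ and define $\tilde\eta$ in the same way. Since $\omega(\eta,m_v^+)=A_v(\kappa_j)$, we have $|\eta|\ge c$, and similarly $|\tilde\eta|\ge c$. On $y\ge0$, Lemma 1 gives

$$\|\eta-\tilde\eta\|_\infty+\|\eta_2-\tilde\eta_2\|\le C\Delta,\qquad \|\tilde\eta_2\|\le C.$$

The lower bounds on $|\eta|$ and $|\tilde\eta|$ imply

$$|H(\eta)-H(\tilde\eta)|\le C|\eta_2-\tilde\eta_2|+C|\tilde\eta_2|\,|\eta-\tilde\eta|,\qquad |H(\tilde\eta)|\le C|\tilde\eta_2|.$$

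So on this half-line $\|H(\eta)-H(\tilde\eta)\|\le C\Delta$ and $\|H(\tilde\eta)\|\le C$.

For $y\le0$, use that $H$ is invariant under scalar multiplication. Replace $\eta$ by $m_v^+-\beta^{-1}m_v^-$ and exchange the components.

By (10), the restored potentials differ by at most $C\Delta$ in $L^2$. After $N$ steps the lemma follows. ∎

## 5. Prediction of Solitons: Proof of the Error Bounds

### 5.1 Motion of the spectral data

Extend the network by the exact solution:

$$u=\psi_\theta\ \text{ on }I(t),\qquad u=\psi\ \text{ elsewhere}.$$

Then $u(t)\in L^1\cap L^2$ and $\|u-\psi\|=\|w\|$. The function $u$ may jump at $x_\pm$.

At each endpoint define

$$B=V(\psi_\theta)-V(\psi)+\dot x_\pm P(w)=B_1+\dot x_\pm P(w)+\tfrac i2|w|^2\sigma_3, \tag{12}$$

where

$$B_1=ikP(w)+P(iw_x/2)+i\operatorname{Re}(\bar\psi w)\sigma_3 .$$

By (11), $|B|\le C(b+q)$ for $k\in\mathcal K$. Put $r=\|f\|+b+q$.

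**Lemma 5.** *For $k\in\mathcal K$,*

$$\partial_tA_u=\int_{I(t)}\omega\big(P(-if)m^-,m^+\big)\,dx+\Big[\omega(Bm^-,m^+)\Big]_{x_-}^{x_+}, \tag{13}$$

*and $|\partial_tA_u|\le Cr$. While $u$ is spectrally close, each eigenvalue $\kappa=\kappa_j$ and its norming constant $\gamma$ satisfy*

$$|\dot\kappa|\le Cr,\qquad \big|\dot\gamma/\gamma+2i\kappa^2\big|\le C\big(1+\big|\log|\gamma|\big|\big)\,r. \tag{14}$$

*Proof.* The Jost solutions of $u$ are continuous in $x$. They are $C^1$ in $(x,t)$ on each side of the boundary curves. Define

$$Y^\pm=\phi_t^\pm-(V\pm ik^2)\phi^\pm,$$

with $V$ computed from $u$ on each side. To the left of $x_-$, the function $\phi^-$ is the Jost solution of $\psi$, so $Y^-=0$ there. Likewise $Y^+=0$ to the right of $x_+$.

By (8), away from the endpoints,

$$Y^\pm_x=UY^\pm+\mathbf 1_{I}\,P(-if)\phi^\pm .$$

The derivative $\phi_t+\dot x_\pm U\phi$ along a boundary curve is the same from both sides. Hence at each endpoint

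$$Y^\pm_{\rm inside}-Y^\pm_{\rm outside}=-B\phi^\pm .$$

Since $V$ is traceless, $\partial_tA_u=\omega(Y^-,\phi^+)+\omega(\phi^-,Y^+)$. Evaluate this at a point $x>x_+$, where the second term vanishes. Integrating $\partial_x\omega(Y^-,\phi^+)$ and adding the two jumps gives (13).

For $h\in\mathbb C$,

$$\omega(P(h)m^-,m^+)=h\,m_2^-m_2^++\bar h\,m_1^-m_1^+ . \tag{15}$$

Each product in (15) is bounded in $L^2$ by Lemma 1(a). Thus $|\partial_tA_u|\le Cr$. The bound on $\dot\kappa=-\partial_tA_u(\kappa)/A_u'(\kappa)$ follows from (9).

Put $y^\pm=e^{\pm kx}Y^\pm$. Applying Lemma 1(b) on the three intervals and adding the jumps gives $\|y^\pm\|_\infty\le Cr$.

Now differentiate $\phi^-(\kappa)=\gamma\phi^+(\kappa)$ in time. With $\beta=\gamma e^{-2\kappa x}$, the result is

$$\big(\dot\gamma/\gamma+2i\kappa^2\big)m^-=y^--\beta y^++\dot\kappa\,\big(\partial_km^--\beta\,\partial_km^++2x\,m^-\big).$$

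Let $x\to x_*$. There $|\beta|=1$, and $|m^-|\ge c$ by Lemma 2 and (9). This proves (14). ∎

The same proof applies to a path $u_s=\psi(t)+sh$, where $h$ is continuous on a compact interval and zero outside it. One takes $Y^\pm=\partial_s\phi^\pm$, omits $V$, $B$ and the terms in $k^2$, and replaces $-if$ by $h$. In this case $r=\|h\|$.

### 5.2 Cancellation in the excess mass

For a traceless matrix $R$, possibly depending on $k$, define

$$\ell_u[R](x)=4\operatorname{Re}\sum_j\frac{\omega(Rm^-,m^+)}{A_u'(k)}\bigg|_{k=\kappa_j}.$$

By Lemma 1(c), (9) and (15), for spectrally close $u$,

$$\big\|(\ell_u-\ell_\psi)[P(h)]\big\|_{L^1}\le C\|w\|\,\|h\|,\qquad \big|(\ell_u-\ell_\psi)[B]\big|\le C\|w\|\,(b+q). \tag{16}$$

**Lemma 6.** *While $u(t)$ is spectrally close, $|\dot F|\le C(\|w\|\,r+q)$.*

*Proof.* For $h\in C_c^\infty$, the function $s\mapsto F(\psi+sh)$ has a minimum at $s=0$. By (13), its derivative there is $\int\big(2\operatorname{Re}(\bar\psi h)+\ell_\psi[P(h)]\big)dx$. This vanishes for all such $h$, so

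$$\ell_\psi[P(h)](x)=-2\operatorname{Re}\big(\bar\psi(x)h\big)\qquad\text{for all }x\in\mathbb R,\ h\in\mathbb C. \tag{17}$$

Next we compute $\ell_\psi[B_1]$. For the Jost solutions of $\psi$, put

$$p_1=\phi_1^-\phi_1^+,\qquad p_2=\phi_2^-\phi_2^+,\qquad p_3=\phi_1^-\phi_2^++\phi_2^-\phi_1^+ .$$

The spectral equation gives $p_1'=2kp_1+\psi p_3$ and $p_2'=-2kp_2-\bar\psi p_3$. Therefore

$$\begin{aligned}\omega(B_1\phi^-,\phi^+)&=\big(ikw+\tfrac i2w_x\big)p_2+\big(ik\bar w-\tfrac i2\bar w_x\big)p_1+i\operatorname{Re}(\bar\psi w)\,p_3\\&=(h_1p_2+\bar h_1p_1)-(h_0p_2'+\bar h_0p_1'),\end{aligned}$$

where $h_0=iw/2$ and $h_1=iw_x/2$. Apply (17) to the first bracket. Apply the $x$-derivative of (17), at fixed $h$, to the second. This gives

$$\ell_\psi[B_1]=\operatorname{Im}(\bar\psi w_x+\bar w\psi_x). \tag{18}$$

On the other hand, the local mass balances for $\psi_\theta$ and $\psi$ give

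$$\frac d{dt}\|u\|^2=2\operatorname{Im}\int_I\bar\psi_\theta f\,dx+\Big[\dot x_\pm\big(2\operatorname{Re}(\bar\psi w)+|w|^2\big)-\operatorname{Im}(\bar\psi w_x+\bar w\psi_x+\bar ww_x)\Big]_{x_-}^{x_+}. \tag{19}$$

By (13),

$$\dot F=\frac d{dt}\|u\|^2+\int_I\ell_u[P(-if)]\,dx+\big[\ell_u[B]\big]_{x_-}^{x_+}.$$

Replacing $\ell_u$ by $\ell_\psi$ changes this by at most $C\|w\|r$, by (16). After the replacement, (12), (17) and (18) cancel all first-order terms of (19). What remains is

$$2\operatorname{Im}\int_I\bar wf\,dx+\Big[\dot x_\pm|w|^2-\operatorname{Im}(\bar ww_x)+\ell_\psi\big[\tfrac i2|w|^2\sigma_3\big]\Big]_{x_-}^{x_+}.$$

Its modulus is at most $2\|w\|\|f\|+Cq$. ∎

### 5.3 Bright solitons of the NLSE

*Proof of Theorem 1.* First suppose that $(1+T)\mathcal E\le c$, with $c$ small. Follow the segment $u_s=\psi(0)+s\,w(0)\mathbf 1_{I(0)}$ for $0\le s\le1$, and then follow $u(t)$ for $0\le t\le T$. Since $\mathcal E\le1$, the integral of $r$ along this whole path is at most $\mathcal E$.

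*Eigenvalues.* Lemma 5 gives $\epsilon(u)\le C\mathcal E$ along the path. Thus $u$ stays spectrally close, and

$$|\kappa_j-k_j|\le C\mathcal E. \tag{20}$$

*Norming constants.* Let $g_j$ be the continuous logarithm of the ratio between the norming constants of $u$ and $\psi$, starting from zero. By (14) and (20),

$$|\dot g_j|\le C\mathcal E+C\big(1+T+|g_j|\big)\,r .$$

The same bound holds on the initial segment. Since $\int r\le1$, Gronwall's inequality gives $|g_j|\le C(1+T)\mathcal E$.

*Excess mass.* On the initial segment, (16) and (17) give $|\partial_sF|\le C\|w(0)\|^2$. Integrating Lemma 6 then yields

$$F(u(t))\le C\big(M\mathcal E+\mathcal E^2\big).$$

*Conclusion.* Lemma 4 applies at every time with $d\le C(1+T)\mathcal E$. Hence

$$M\le C\sqrt{M\mathcal E}+C(1+T)\mathcal E .$$

Since $M$ is finite, this implies $M\le C(1+T)\mathcal E$.

Now suppose that $(1+T)\mathcal E>c$. Equations (11) and (19) give $\frac d{dt}\|u\|^2\le2\|u\|\|f\|+C(b+q)$, so $\max_t\|u\|\le C(1+\mathcal E)$. Therefore $M\le C(1+\mathcal E)\le C(1+T)\mathcal E$.

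The second inequality in (4) is (2). ∎

Estimate (20) needs only $\mathcal E\le c$. The eigenvalues, which fix the soliton amplitudes and velocities, are thus accurate with no factor of $T$. The linear growth comes from positions and phases.

### 5.4 Bright solitons of the GPE

*Proof of Theorem 2.* Define $\psi_\theta$ from $\Psi_\theta$ by (6), and put $y=\lambda x$. The box becomes $|y|\le\lambda D$, whose ends move with speed $|dy/d\tau|=|\zeta|D/\lambda$.

Substitution in (5) gives $f_{\rm GP}=\lambda^{5/2}e^{-i\zeta x^2/2}f$. Since $d\tau=\lambda^2dt$,

$$\|W\|_{L^2_x}=\|w\|_{L^2_y},\qquad \|f_{\rm GP}\|_{L^2_x}\,dt=\|f\|_{L^2_y}\,d\tau .$$

At the ends, $|w|=\lambda^{-1/2}|W|$ and $|w_y|\le\lambda^{-3/2}(|W_x|+|\zeta|D|W|)$. Hence $b_\pm\le\lambda^{-3/2}\hat b_\pm$, and so $\mathcal E\le\mathcal E_{\rm GP}$. Theorem 1 on $[0,\tau(T)]$ gives (7). ∎

## 6. Optimality Across the Family of Solitons

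Let $\Gamma(T)$ be the supremum of $M/\mathcal E$ over all $D>0$ and all tanh networks with $\mathcal E>0$. It is the best constant valid for every box.

By $C^2$ density [15], lower bounds may be tested on smooth functions $\psi_\theta=\psi+\varepsilon z$. Their residual is $\varepsilon\Lambda z+O(\varepsilon^2)$, where

$$\Lambda z=iz_t+\tfrac12z_{xx}+2|\psi|^2z+\psi^2\bar z .$$

If $z$ is a Schwartz function of $x$, uniformly on $[0,T]$, then letting $\varepsilon\to0$ and afterwards $D\to\infty$ gives

$$\Gamma(T)\ge\frac{\|z(T)\|}{\|z(0)\|+\int_0^T\|\Lambda z\|\,dt}. \tag{21}$$

### 6.1 Bright solitons

**Proposition 1.** *For every $N$-soliton, $\Gamma(T)\ge c_\psi T$ with $c_\psi>0$. For $\psi=e^{it/2}\operatorname{sech}x$, we have $\Gamma(T)\ge2T/\pi$, and the supremum of $M/\sqrt{\mathcal L}$ is at least $T^{3/2}/\pi$. The factor $\tau(T)$ in (7) is likewise optimal up to a constant.*

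*Proof.* We have $\Lambda\psi_x=0$ and $\Lambda(ix\psi)=i\psi_x$. For a real function $\xi(t)$, it follows that

$$z=i\dot\xi\,x\psi-\xi\psi_x\qquad\text{satisfies}\qquad\Lambda z=-\ddot\xi\,x\psi .$$

Since $\operatorname{Re}(\bar\psi z)=-\xi|\psi|\,\partial_x|\psi|$, we have $\|z\|\ge|\xi|\,\big\|\partial_x|\psi|\big\|$.

An eigenfunction at $k_1$ satisfies

$$(|\phi_1|^2-|\phi_2|^2)_x=2\operatorname{Re}k_1\,|\phi|^2+4\operatorname{Re}(\psi\bar\phi_1\phi_2).$$

Integration gives $\|\psi\|_\infty\ge\operatorname{Re}k_1$. Combined with $\|\psi\|_\infty^2\le\|\psi\|\,\big\|\partial_x|\psi|\big\|$, this bounds $\big\|\partial_x|\psi|\big\|$ from below uniformly in time. The choice $\xi=t$ in (21) proves the first claim.

For the unit soliton, $\|x\psi\|^2=\pi^2/6$ and $\|\psi_x\|^2=2/3$, which gives $2T/\pi$. With $\xi=t^2/2$ we obtain $z(0)=0$, $\int_0^T\|\Lambda z\|^2dt=\pi^2T/6$ and $\|z(T)\|\ge T^2/\sqrt6$. This gives $T^{3/2}/\pi$.

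For the GPE, transform the first test function by (6). Its boundary terms again vanish as $D\to\infty$. ∎

### 6.2 Dark soliton

For $\sigma=-1$ and $\psi=e^{-it}\tanh x$, estimate (3) applies. The proof of Theorem 1 does not carry over, because it needs finite mass and a skew-Hermitian matrix $P(u)$. We do not determine the optimal growth in this case.

### 6.3 Peregrine soliton and Akhmediev breather

These solutions are

$$\psi_{\rm P}=e^{it}\Big[\frac{4(1+2it)}{1+4x^2+4t^2}-1\Big],\qquad \psi_{\rm A}=e^{it}\Big[\frac{\mu^2\cosh\delta t+2i\delta\sinh\delta t}{2\cosh\delta t-2\nu\cos\mu x}-1\Big],$$

where $0<\nu<1$, $\mu=2\sqrt{1-\nu^2}$ and $\delta=\mu\nu\le1$. Their instability is well known (see, for example, [19]). It has the following consequence for PINNs.

**Proposition 2.** *For $\psi_{\rm P}$, $\Gamma(T)\ge e^T$. For $\psi_{\rm A}$, $\Gamma(T)\ge c_\nu e^{\delta T}/(1+T)$ with $c_\nu>0$.*

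*Proof.* For a plane wave $\psi_0=e^{i(t+\alpha)}$, the function $z_0=(1+i)e^t\psi_0\cos(\sqrt2x)$ solves the linearized equation. Put $z=z_0\,\chi((x-x_1)/\rho)$ with $0\ne\chi\in C_c^\infty$. Then $\|z(t)\|=e^t\|z(0)\|$, and for large $\rho$,

$$\|\Lambda z\|\le C\Big(\rho^{-1}+\sup_{x\in\operatorname{supp}z}|\psi-\psi_0|\Big)e^t\|z(0)\| .$$

For $\psi_{\rm P}$, take $\alpha=\pi$. Let $x_1\to\infty$ and then $\rho\to\infty$ in (21).

For $\psi_{\rm A}$, take $e^{i\alpha}=\mu^2/2-1+i\delta$, which has modulus one. Then $\sup_x|\psi_{\rm A}-\psi_0|\le Ce^{-\delta t}$ for $t\ge0$. Letting $\rho\to\infty$, the denominator in (21) is at most $C(1+T)e^{(1-\delta)T}\|z(0)\|$. ∎

Since $\|\psi_{\rm P}(t)\|_\infty^2=1+8/(1+4t^2)$, the factor in (3) is at most $e^{T+4\pi}$ in the limit of small pointwise error. The rate $e^T$ is therefore exact in that limit.

### 6.4 Necessity of the Neumann term

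**Proposition 3.** *Fix a box and any smooth solution of (1). If the term $|w_x|$ is deleted from $b$, there are tanh networks with arbitrarily small loss and arbitrarily large $M$.*

*Proof.* Choose $\chi\in C_c^\infty(-D,D)$ with $\|\chi\|$ as large as desired, and take

$$w=\chi\big(x-v(t-T/2)\big)\,e^{i(vx-v^2t/2)} .$$

Then $|iw_t+\frac12w_{xx}|=\frac12|\chi''|$, so $w$ and $f$ are bounded independently of $v$. In the closed box they vanish unless $|t-T/2|\le2D/v$. The modified loss is therefore $O(1/v)$, while $\|w(T/2)\|=\|\chi\|$. Density in $C^2$ completes the proof. ∎

## 7. Summary and Future Direction

The agreement observed in [2] for bright solitons has been replaced by an inequality valid for every network, every domain and every time interval. The growth of the best domain-independent constant depends on the wave:

| Solution | Growth of error relative to accumulated residual |
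|---|---|
| Bright $N$-soliton, NLSE | Order $T$, sharp |
| Bright $N$-soliton, GPE, $\zeta>0$ | Order $(e^{2\zeta T}-1)/2\zeta$, sharp |
| Bright $N$-soliton, GPE, $\zeta<0$ | Bounded in $T$ |
| Peregrine soliton | At least $e^T$ |
| Akhmediev breather | At least order $e^{\delta T}/(1+T)$ |

For a bright NLSE soliton, a loss of order $\varepsilon^2(1+T)^{-3}$ guarantees an error of order $\varepsilon$. The energy estimate (3) would demand a loss exponentially small in $T$.

The results have limits. They concern integral losses, so a sampled loss must be supplemented by a quadrature estimate; see [3,5], and [20] for the difficulties of finite collocation. They do not show that a given optimizer reaches a small loss, and no training runs are reported. The constant in (4) has not been evaluated, so (3) may be better on short intervals. The lower bounds allow the box to grow with $T$.

Natural next problems are a polynomial bound for the dark soliton, multi-solitons with repeated eigenvalues, and coupled integrable systems.

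## Data availability statement

No data were generated. All results are analytical.

## References

[1] M. Raissi, P. Perdikaris and G. E. Karniadakis, *J. Comput. Phys.* **378**, 686 (2019).

[2] P. S. Vinayagam, Sai Jeevanth G, D. Aravindha Krishnan and N. Kathiravan, *PINN-based framework for soliton solutions of Gross–Pitaevskii and nonlinear Schrödinger equations*, arXiv:2607.22685.

[3] S. Mishra and R. Molinaro, *Estimates on the generalization error of physics informed neural networks (PINNs) for approximating PDEs*, arXiv:2006.16144.

[4] G. Bai, U. Koley, S. Mishra and R. Molinaro, *Physics informed neural networks (PINNs) for approximating nonlinear dispersive PDEs*, arXiv:2104.05584.

[5] A. Mukherjee, M. Fitzsimmons, D. C. Del Rey Fernández and J. Liu, *Rigorous error certification for neural PDE solvers: from empirical residuals to solution guarantees*, arXiv:2603.19165.

[6] M. Á. Alejo, L. Cossetti, L. Fanelli, C. Muñoz and N. Valenzuela, *Error bounds for physics informed neural networks in nonlinear Schrödinger equations placed on unbounded domains*, arXiv:2409.17938.

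[7] R. Freire, C. Muñoz and N. Valenzuela, *Error bounds for physics informed neural networks in generalized KdV equations placed on unbounded domains*, arXiv:2601.00779.

[8] A. Durán and J. M. Sanz-Serna, *IMA J. Numer. Anal.* **20**, 235 (2000).

[9] Y. Alama Bronsard, X. Chen and M. Dolbeault, *Spectrally accurate fully discrete schemes for some nonlocal and nonlinear integrable PDEs via explicit formulas*, arXiv:2412.13480.

[10] J. Pu and Y. Chen, *Lax pairs informed neural networks solving integrable systems*, arXiv:2401.04982.

[11] T. Mizumachi and D. Pelinovsky, *Bäcklund transformation and $L^2$-stability of NLS solitons*, arXiv:1011.5922.

[12] H. Koch and D. Tataru, *Multisolitons for the cubic NLS in 1-d and their stability*, arXiv:2008.13352.

[13] D. J. Kaup, *SIAM J. Appl. Math.* **31**, 121 (1976); V. I. Karpman and E. M. Maslov, *Sov. Phys. JETP* **46**, 281 (1977).

[14] A. S. Fokas and A. R. Its, *J. Phys. A* **37**, 6091 (2004).

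[15] K. Hornik, *Neural Networks* **4**, 251 (1991).

[16] Z. X. Liang, Z. D. Zhang and W. M. Liu, *Phys. Rev. Lett.* **94**, 050402 (2005).

[17] R. Radha and V. Ramesh Kumar, *Phys. Lett. A* **370**, 46 (2007).

[18] V. E. Zakharov and A. B. Shabat, *Sov. Phys. JETP* **34**, 62 (1972); L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, 1987).

[19] C. Muñoz, *Proyecciones* **36**, 653 (2017).

[20] A. Langer, *The ill-posed foundations of physics-informed neural networks and their finite-difference variants*, arXiv:2601.07017.
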